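\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz-cd}
\usepackage{hyperref}

\title{Preserving the Ultrapower Axiom and a Strong Cardinal:\\ A Proof by Finite Comparison}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}[definition]{Remark}
\theoremstyle{plain}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{claim}[definition]{Claim}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}

\newcommand{\po}{\mathbb{P}}
\newcommand{\qo}{\mathbb{Q}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\uhr}{\upharpoonright}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\Ult}{ult}

\begin{document}

\maketitle

\begin{abstract}
Kaplan proved that suitably spaced discrete product forcings preserve both the Ultrapower Axiom and the strong cardinal of Mitchell's model $L[\vec E]$. We give a short proof of this theorem in which only finite iterations are lifted or compared. A single fusion argument shows that dense open sets pull back along each extender ultrapower, and two ultrapowers are compared by filling in a finite grid of commuting squares.
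\end{abstract}

\section{Introduction}

Goldberg's Ultrapower Axiom (UA) is an abstract form of the comparison process of inner model theory \cite{Goldberg}. It constrains all the $\sigma$-complete ultrafilters at once, so it is hard to preserve by any forcing that reaches up to a measurable cardinal. Ben-Neria and Kaplan \cite{BenNeriaKaplan} preserved it while violating GCH at a measurable cardinal. Kaplan \cite{Kaplan} then found a class of product forcings that preserve it together with a strong cardinal. The purpose of this paper is to give a simpler proof of his theorem. Its terms are defined in Sections \ref{Sec:Products} and \ref{Sec:Strong}.

\begin{theorem}[Kaplan]\label{Thm:Main}
Let $V=L[\vec E]$ be Mitchell's inner model for a strong cardinal $\kappa$, where $\vec E$ is a coherent sequence of nonoverlapping extenders. If $G$ is generic over $V$ for a suitably spaced discrete product forcing, then in $V[G]$ the cardinal $\kappa$ is strong and {\rm UA} holds.
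\end{theorem}

Kaplan used the theorem to answer a question of Goldberg:

\begin{corollary}[Kaplan]\label{Cor:HOD}
In some generic extension of $L[\vec E]$, {\rm UA} holds, $\kappa$ is strong, and no $X\in V_\kappa$ satisfies $V={\rm HOD}_X$.
\end{corollary}

We keep the outline of \cite{Kaplan}: restrict two ultrapower embeddings of $V[G]$ to $V$, show that the restrictions are finite iterations, compare these, and lift the comparison. In \cite{Kaplan} the comparison proceeds by least disagreement, with no bound on its length. Iterations of arbitrary length are therefore lifted, by means of a Support Lemma proved by copying and reordering iterations. Three more arguments are then needed. Minimality of $L[\vec E]$ identifies the two last models, a definability argument identifies the two embeddings, and a Skolem hull argument for close embeddings produces the ultrafilters that UA asks for.

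We avoid all of this, including the comparison lemma itself, through one observation. \emph{If a finite iteration of extenders is the ultrapower by a single ultrafilter, then so is each of its steps.} The target of such a step is closed under sequences whose length is its critical point. This closure and the coherence of $\vec E$ let us compare two steps by one explicit commuting square. Iterations of lengths $m$ and $n$ are then compared by an $m\times n$ grid of squares, whose sides are already ultrapowers by ultrafilters.

The forcing argument also becomes shorter. We allow an arbitrary bound in the fusion lemma, so that one recursion replaces the nested constructions of \cite[Lemmas 3.3 and 5.8]{Kaplan}. It yields that preimages of dense open sets are dense open, a property which passes to compositions.

Beyond the defining properties of $L[\vec E]$, we quote one result of inner model theory: an ultrapower embedding of a generic extension restricts to an iteration of $L[\vec E]$ (Theorem \ref{Thm:Restriction}). This classical theorem applies to every set forcing, and it is quoted in \cite{Kaplan} as well. No result proved in \cite{Kaplan} is assumed.

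Several ideas are borrowed. The use of fusion to build a generic from $j[G]$ appears in the work of Friedman--Thompson \cite{FriedmanThompson} and Friedman--Magidor \cite{FriedmanMagidor}, and over nonoverlapping extender models in that of Apter--Cummings \cite{ApterCummings}. The idea of spacing the forcing so that it avoids the generators of each extender is Kaplan's, as are the arguments for Corollaries \ref{Cor:HOD} and \ref{Cor:Strong} and Lemma \ref{Lem:Finite}. Our square is the usual comparison of two ultrafilters one of which is internal to the other; see Goldberg \cite[Lemma 2.26]{GoldbergInternal}. Passing from squares to grids is the familiar Church--Rosser argument.

The paper has three further sections.
\begin{itemize}
\item Section \ref{Sec:UA} states UA in terms of embeddings and proves the observation above.
\item Section \ref{Sec:Products} proves the fusion lemma.
\item Section \ref{Sec:Strong} lifts and compares finite iterations, and deduces Theorem \ref{Thm:Main} and Corollary \ref{Cor:HOD}.
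\end{itemize}

As in \cite{Kaplan}, stronger conditions are larger: $q\geq p$ says that $q$ extends $p$. A poset is \emph{$\gamma$-closed} if its increasing sequences of length less than $\gamma$ have upper bounds. For an ultrafilter or extender $F$ of a model $M$, we write $j^M_F\colon M\to\Ult(M,F)$ for the associated embedding into a transitive class, and omit the superscript when $M=V$. For a class $A$ of $V$, $j(A)$ means $\bigcup_\xi j(A\cap V_\xi)$.

\section{UA and ultrapower embeddings}\label{Sec:UA}

All embeddings below are elementary embeddings between transitive proper class models of ZFC.

\begin{definition}
Let $j\colon M\to N$ be an embedding.
\begin{enumerate}
\item $j$ is \emph{internal} if $j\uhr x\in M$ for all $x\in M$.
\item An element $a\in N$ \emph{generates} $j$ if every element of $N$ has the form $j(f)(a)$ for a function $f\in M$.
\item $j$ is an \emph{ultrapower embedding} if it is internal and some element generates it.
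\end{enumerate}
\end{definition}

If $j$ is internal then $N\subseteq M$, and it follows that a composition of internal embeddings is internal. The ultrapower embeddings of $M$ are exactly the maps $j_U^M$, where $U$ is a $\sigma$-complete ultrafilter of $M$. Indeed, $[\mathrm{id}]_U$ generates $j^M_U$. Conversely, if $j$ is internal and $a\in j(X)$ generates it, then
$$U=\{A\in\mathcal P(X)\cap M\colon a\in j(A)\}$$
belongs to $M$, and $[f]_U\mapsto j(f)(a)$ is an isomorphism onto $N$. Since $U$ can be moved to an ordinal, every ultrapower embedding is generated by an ordinal. Note that we reserve the term \emph{ultrapower embedding} for ultrafilters; the embedding given by an extender need not be one.

The \textbf{Ultrapower Axiom} states that for any ultrapower embeddings $j_0\colon V\to M_0$ and $j_1\colon V\to M_1$ there are a model $N$ and ultrapower embeddings $i_0\colon M_0\to N$ and $i_1\colon M_1\to N$ with $i_0\circ j_0=i_1\circ j_1$.

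The next lemma belongs to the elementary theory of ultrapowers (cf.\ \cite{Goldberg}). We include its proof.

\begin{lemma}\label{Lem:Factors}
Let $j\colon M\to N$ and $k\colon N\to R$ be internal. Then $k\circ j$ is an ultrapower embedding if and only if both $j$ and $k$ are.
\end{lemma}

\begin{proof}
Suppose that $a$ generates $j$ and $b$ generates $k$. Every element of $R$ has the form $k(j(f)(a))(b)=k(j(f))(k(a))(b)$ with $f\in M$, so $\la k(a),b\ra$ generates $k\circ j$.

Conversely, suppose that $c\in k(j(X))$ generates $k\circ j$. Then $c$ also generates $k$. Since $k$ is internal, the ultrafilter
$$Z=\{A\in \mathcal P(j(X))\cap N\colon c\in k(A)\}$$
belongs to $N$. We check that $Z$ generates $j$. Given $x\in N$, write $k(x)=k(j(f))(c)$, where $f\in M$ has domain $X$. Then $x$ is the unique set such that $j(f)^{-1}[\{x\}]\in Z$. In $M$, for $u\subseteq\mathcal P(X)$, let $g(u)$ be the unique $y$ with $f^{-1}[\{y\}]\in u$ if there is exactly one such $y$, and $0$ otherwise. Then $x=j(g)(Z)$.
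\end{proof}

\section{Discrete product forcings}\label{Sec:Products}

\begin{definition}[Kaplan]
Let $I\subseteq\kappa$ be a set of inaccessible cardinals which is \emph{discrete}, meaning that $\sup(I\cap\gamma)<\gamma$ for all $\gamma\in I$. A \emph{discrete product forcing} is a full support product $\po=\prod_{\gamma\in I}\qo_\gamma$ in which each $\qo_\gamma$ is $\gamma$-closed and has rank less than the least element of $I\cup\{\kappa\}$ above $\gamma$.
\end{definition}

Such a product is $\sigma$-closed. We write $\po_\gamma=\prod_{\delta\in I\cap\gamma}\qo_\delta$, and split a condition $p$ into its restriction $p\uhr\gamma\in\po_\gamma$ and its restriction $p\setminus\gamma$ to $I\setminus\gamma$. If $\gamma\in I$, then $\po_\gamma$ is a product of fewer than $\gamma$ posets from $V_\gamma$, so $|\po_\gamma|<\gamma$.

\begin{lemma}[Fusion]\label{Lem:Fusion}
Let $\po$ be a discrete product forcing, and let $h\colon I\to\kappa$ satisfy $h(\gamma)<\gamma$ for all $\gamma\in I$. Let $d(a)\subseteq\po$ be dense open for each $a\in[\kappa]^{<\omega}$. Then every $p\in\po$ has an extension $q$ with the following property:
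\begin{itemize}
\item[$(*)$] for all $\gamma\in I$, $a\in[h(\gamma)]^{<\omega}$ and $r\in\po_\gamma$, there is $r'\geq r$ in $\po_\gamma$ such that $r'{}^\frown(q\setminus\gamma)\in d(a)$.
\end{itemize}
\end{lemma}

\begin{proof}
List the triples $(\gamma,a,r)$ occurring in $(*)$ in a sequence, of length $\theta$ say, along which $\gamma$ is nondecreasing. Each $\gamma\in I$ is the first entry of fewer than $\gamma$ triples. So, by discreteness, the triples with first entry at most $\gamma$ form an initial segment of some length $\theta_\gamma<\gamma$.

We define an increasing sequence $\la q_\xi\colon\xi\leq\theta\ra$, starting from $q_0=p$, in which coordinate $\gamma$ is constant from stage $\theta_\gamma$ on. If $(\gamma,a,r)$ is the $\xi$-th triple, choose $s\in d(a)$ extending $r{}^\frown(q_\xi\setminus\gamma)$, and put
$$q_{\xi+1}=(q_\xi\uhr\gamma){}^\frown(s\setminus\gamma).$$
This changes no coordinate below $\gamma$. At a limit $\eta$, define each coordinate $\gamma\in I$ separately. If $\eta\leq\theta_\gamma$, use $\gamma$-closure to choose an upper bound $q_\eta(\gamma)$ of $\la q_\xi(\gamma)\colon\xi<\eta\ra$. Otherwise let $q_\eta(\gamma)=q_{\theta_\gamma}(\gamma)$.

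Let $q=q_\theta$. If $s$ was chosen for the triple $(\gamma,a,r)$, then $q\setminus\gamma\geq s\setminus\gamma$. Since $d(a)$ is open, $r'=s\uhr\gamma$ is as required.
\end{proof}

\section{A strong cardinal}\label{Sec:Strong}

From now on, $V=L[\vec E]$ is Mitchell's minimal model with a strong cardinal $\kappa$ \cite{Mitchell}, indexed as in \cite{Kaplan}. Thus $\vec E$ lists extenders $E(\alpha,\beta)\in V$ for $\beta<o(\alpha)$, with the following properties.

\begin{enumerate}
\item \emph{Extenders.} If $F=E(\alpha,\beta)$, then $j_F$ has critical point $\alpha$, and the elements of $\Ult(V,F)$ are the sets $j_F(f)(a)$ with $f\colon[\alpha]^{<\omega}\to V$ and $a\in[\alpha+1+\beta]^{<\omega}$.
\item \emph{Coherence.} If $F=E(\alpha,\beta)$, then $j_F(o)(\alpha)=\beta$, and $j_F(\vec E)$ agrees with $\vec E$ at all pairs lexicographically below $(\alpha,\beta)$.
\item \emph{Nonoverlapping.} If $\delta<\alpha$ and $o(\alpha)>0$, then $o(\delta)<\alpha$.
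\item \emph{Strongness.} $\kappa$ is the largest $\alpha$ with $o(\alpha)>0$. For every $\lambda$, some $F=E(\kappa,\beta)$ satisfies $V_\lambda\subseteq\Ult(V,F)$ and $j_F(\kappa)>\lambda$.
\end{enumerate}

An \emph{iteration} of $V$ is a commuting system $\la M_\xi,j_{\xi,\eta}\colon\xi\leq\eta\leq\theta\ra$ in which $M_0=V$, each $j_{\xi,\xi+1}$ is $j_F^{M_\xi}$ for some $F$ on the sequence $j_{0,\xi}(\vec E)$ of $M_\xi$, and direct limits are taken at limit stages. It is \emph{normal} if the critical points strictly increase. When $\theta<\omega$, we call the map $j_{0,\theta}$ a \emph{finite iteration}; we do not require it to be normal. Finite iterations are internal, and they are elementary in the language with a predicate for the extender sequence.

The following is the classical theorem that ultrapower embeddings iterate the core model, which in $V[G]$ is $L[\vec E]$. It goes back to Kunen \cite{Kunen} and Mitchell \cite{MitchellCore} for measures. See Schindler \cite{Schindler} for extenders, and \cite[Theorem 5.13]{Kaplan} for the same quotation in the present indexing.

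\begin{theorem}\label{Thm:Restriction}
Let $V[G]$ be any set generic extension of $V=L[\vec E]$, and let $j$ be an ultrapower embedding of $V[G]$. Then in $V[G]$ there is a normal iteration of $V$ whose map $j_{0,\theta}$ is $j\uhr V$.
\end{theorem}

\begin{definition}[Kaplan]
A discrete product forcing $\prod_{\gamma\in I}\qo_\gamma$ is \emph{suitably spaced} if
\begin{enumerate}
\item $o(\delta)<\gamma$ whenever $\delta<\gamma$ and $\gamma\in I$, and
\item $\sup(I\cap\alpha)=\alpha$ whenever $o(\alpha)>0$.
\end{enumerate}
\end{definition}

Fix such a forcing $\po$, and a filter $G\subseteq\po$ generic over $V$.

\begin{lemma}[Pulling back dense sets]\label{Lem:Pullback}
Let $F=E(\alpha,\beta)$ and $j=j_F\colon V\to M$. If $D\in M$ is dense open in $j(\po)$, then $j^{-1}[D]$ is dense open in $\po$.
\end{lemma}

\begin{proof}
Openness is clear. For density, fix $p\in\po$. Write $D=j(d)(a)$, where $a\in[\alpha+1+\beta]^{<\omega}$. We may assume that $d$ is defined on $[\kappa]^{<\omega}$ and that all its values are dense open subsets of $\po$. For $\gamma\in I$ put
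$$h(\gamma)=\delta+1+o(\delta),\qquad\text{where }\delta=\sup(I\cap\gamma).$$
Discreteness and spacing give $h(\gamma)<\gamma$. By Lemma \ref{Lem:Fusion}, some $q\geq p$ satisfies $(*)$ for $h$ and $d$.

Let $\gamma=\min(j(I)\setminus\alpha)$, which exists because $j(I)$ is unbounded in $j(\alpha)$. Then $j(I)\cap\gamma=I\cap\alpha$, and this set has supremum $\alpha$. By coherence,
$$j(h)(\gamma)=\alpha+1+j(o)(\alpha)=\alpha+1+\beta.$$
Moreover, the factors of $\po_\alpha$ belong to $V_\alpha$, on which $j$ is the identity. Hence $j(\po)_\gamma\subseteq\po_\alpha$, and $j(s)\uhr\gamma=s\uhr\alpha$ for all $s\in\po$.

We may therefore apply $(*)$ for $j(q)$, in $M$, to the triple $(\gamma,a,q\uhr\alpha)$. This gives $r\geq q\uhr\alpha$ in $\po_\alpha$ such that $r{}^\frown(j(q)\setminus\gamma)\in D$. Put $s=r{}^\frown(q\setminus\alpha)$, so that $s\geq q\geq p$. Then $j(s)\uhr\gamma=r$ and $j(s)\geq j(q)$. As $D$ is open, $j(s)\in D$.
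\end{proof}

\begin{lemma}[Lifting finite iterations]\label{Lem:Lift}
Let $\pi\colon V\to M$ be a finite iteration, and let $G_\pi$ be the filter on $\pi(\po)$ generated by $\pi[G]$.
\begin{enumerate}
\item $G_\pi$ is generic over $M$, and $\pi$ extends to an internal embedding $\pi^*\colon V[G]\to M[G_\pi]$.
\item $\pi^*$ is the only embedding of $V[G]$ that extends $\pi$.
\item $\pi^*$ is an ultrapower embedding if and only if $\pi$ is.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $D\in M$ be dense open in $\pi(\po)$. By elementarity, Lemma \ref{Lem:Pullback} holds in each model of the iteration, for its image of $\po$. Pulling $D$ back one step at a time, we see that $\pi^{-1}[D]\in V$ is dense in $\po$. So $G$ meets it, and $G_\pi$ meets $D$. As usual, $\pi^*(\tau^G)=\pi(\tau)^{G_\pi}$ now defines an embedding extending $\pi$. It is internal because $\pi^*\uhr\tau^G$ can be computed from $\tau$, $G$, $G_\pi$ and $\pi\uhr\dom(\tau)$, all of which lie in $V[G]$.

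(2) If $j$ is an embedding of $V[G]$ extending $\pi$, then $j(G)$ is a filter on $\pi(\po)$ containing $\pi[G]$. Generic filters are maximal, so $j(G)=G_\pi$. Thus $j(\tau^G)=\pi(\tau)^{G_\pi}$ for every name $\tau$.

(3) Suppose that $a$ generates $\pi$. Every $\pi(\po)$-name in $M$ is $\pi(g)(a)$ for some function $g\in V$ whose values are $\po$-names. Its interpretation by $G_\pi$ is $\pi^*(f)(a)$, where $f(\xi)=g(\xi)^G$. So $a$ generates $\pi^*$.

Conversely, suppose that an ordinal $a<\pi(\lambda)$ generates $\pi^*$. Given $x\in M$, write $x=\pi^*(\dot f^G)(a)$. For some $p\in G$, the condition $\pi(p)$ forces $\pi(\dot f)(\check a)=\check x$ over $M$. In $V$, for $\xi<\lambda$, let $g(\xi)$ be the $y$ such that $p\Vdash\dot f(\check\xi)=\check y$ if there is one, and $0$ otherwise. Then $x=\pi(g)(a)$. So $a$ generates $\pi$.
\end{proof}

\begin{corollary}\label{Cor:Strong}
$\kappa$ is strong in $V[G]$.
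\end{corollary}

\begin{proof}
Given $\lambda$, fix a name $\tau$ with $\tau^G=(V_\lambda)^{V[G]}$. Choose $F=E(\kappa,\beta)$ such that $j=j_F\colon V\to M$ satisfies $\tau\in M$ and $j(\kappa)>\lambda$. Since $j(p)\uhr\kappa=p$ for all $p\in\po$, we have $G=\{q\uhr\kappa\colon q\in G_j\}\in M[G_j]$. Hence $\tau^G\in M[G_j]$, and the internal embedding $j^*$ witnesses that $\kappa$ is $\lambda$-strong in $V[G]$.
\end{proof}

Next we check that the lifts account for all the ultrapowers of $V[G]$.

\begin{lemma}\label{Lem:Finite}
Every ultrapower embedding $j$ of $V[G]$ equals $\pi^*$ for some finite iteration $\pi$ which is an ultrapower embedding of $V$.
\end{lemma}

\begin{proof}
Let $\la M_\xi,j_{\xi,\eta}\colon\xi\leq\eta\leq\theta\ra$ be given by Theorem \ref{Thm:Restriction}, with critical points $\kappa_\xi$. By Lemma \ref{Lem:Lift}(2) and (3), it is enough to show that $\theta$ is finite.

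Suppose not, and let $t=\la\kappa_n\colon n<\omega\ra$. The target $M_\theta[j(G)]$ of $j$ is closed under $\omega$-sequences in $V[G]$, so it contains $t$. Since $j(\po)$ is $\sigma$-closed in $M_\theta$, we get $t\in M_\theta$. Let $\eta$ be the least infinite ordinal with $t\in M_\eta$. It is a limit, because $M_{\xi+1}\subseteq M_\xi$ for all $\xi$. So $t=j_{\xi,\eta}(s)$ for some $\xi<\eta$ and $s\in M_\xi$.

If $\xi$ is finite, then $\kappa_\xi=j_{\xi,\eta}(s(\xi))$, which is impossible since $\kappa_\xi$ is the critical point of $j_{\xi,\eta}$. If $\xi$ is infinite, then $j_{\xi,\eta}$ fixes every $\kappa_n$. So $t=s\in M_\xi$, contrary to the choice of $\eta$.
\end{proof}

It remains to compare the embeddings $\pi$. This takes place entirely in $V$.

\begin{lemma}[Finite comparison]\label{Lem:Comparison}
Let $\pi_0\colon V\to M_0$ and $\pi_1\colon V\to M_1$ be finite iterations which are ultrapower embeddings. Then there are finite iterations $i_0\colon M_0\to N$ and $i_1\colon M_1\to N$ which are ultrapower embeddings and satisfy $i_0\circ\pi_0=i_1\circ\pi_1$.
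\end{lemma}

\begin{proof}
Let $M$ be a finite iterate of $V$. A \emph{simple step} of $M$ is either the identity, or an ultrapower embedding of the form $j^M_F$ with $F$ on the sequence of $M$.

\begin{claim}\label{Claim:Square}
If $j_0\colon V\to N_0$ and $j_1\colon V\to N_1$ are simple steps, then there are simple steps $k_0\colon N_0\to R$ and $k_1\colon N_1\to R$ with $k_0\circ j_0=k_1\circ j_1$.
\end{claim}

\begin{proof}
This is trivial if $j_0=j_1$ or if one of them is the identity. Otherwise, by symmetry, we may assume that they are given by $F_0=E(\alpha_0,\beta_0)$ and $F_1=E(\alpha_1,\beta_1)$, where $(\alpha_0,\beta_0)$ is lexicographically below $(\alpha_1,\beta_1)$. By coherence, $F_0$ is on the sequence of $N_1$. We show that the following square works.
\[
\begin{tikzcd}[column sep=huge, row sep=large]
V \arrow[r,"j_1"] \arrow[d,"j_0"'] & N_1 \arrow[d,"k_1=j^{N_1}_{F_0}"]\\
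N_0 \arrow[r,"k_0=j^{N_0}_{j_0(F_1)}"'] & R=j_0(N_1)
\end{tikzcd}
\]
By the elementarity of $j_0$, the map $k_0$ is a simple step of $N_0$, its target is $j_0(N_1)$, and $k_0(j_0(x))=j_0(j_1(x))$ for all $x$.

Since $j_1$ is an ultrapower embedding with critical point $\alpha_1\geq\alpha_0$, the model $N_1$ is closed under $\alpha_0$-sequences. Thus $V$ and $N_1$ have the same functions from $[\alpha_0]^{<\omega}$ to $N_1$. Modulo $F_0$, these functions represent the elements of the transitive class $j_0(N_1)$, and they also represent the elements of $\Ult(N_1,F_0)$. So the two classes are equal, and $k_1=j_0\uhr N_1$. Hence the square commutes.

Finally, $k_1\circ j_1=k_0\circ j_0$ is an ultrapower embedding by Lemma \ref{Lem:Factors}. By the same lemma, so is its factor $k_1$.
\end{proof}

By Lemma \ref{Lem:Factors}, every step of $\pi_0$ and of $\pi_1$ is simple. Place the $m$ steps of $\pi_0$ down the left side of an $m\times n$ grid, and the $n$ steps of $\pi_1$ along the top. Fill in the squares row by row, from left to right. The upper left corner of each square is a finite iterate of $V$, so Claim \ref{Claim:Square} holds there and supplies the two missing sides. Let $i_0$ be the composition along the bottom of the grid, and $i_1$ the composition down its right side. These are finite iterations with a common target, and $i_0\circ\pi_0=i_1\circ\pi_1$. They are ultrapower embeddings by Lemma \ref{Lem:Factors}.
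\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm:Main}]
By Corollary \ref{Cor:Strong}, $\kappa$ is strong in $V[G]$. To verify UA, take two ultrapower embeddings of $V[G]$. By Lemma \ref{Lem:Finite} they are $\pi_0^*$ and $\pi_1^*$, where each $\pi_\ell\colon V\to M_\ell$ is a finite iteration and an ultrapower embedding. Let $i_\ell\colon M_\ell\to N$, for $\ell=0,1$, be given by Lemma \ref{Lem:Comparison}, and put $\pi=i_0\circ\pi_0=i_1\circ\pi_1$.

Apply Lemma \ref{Lem:Lift} over $M_\ell$, to the forcing $\pi_\ell(\po)$ and the generic $G_{\pi_\ell}$. It extends $i_\ell$ to an ultrapower embedding $i_\ell^*$ of $M_\ell[G_{\pi_\ell}]$. The filter generated by $i_\ell[G_{\pi_\ell}]$ is $G_\pi$, so $i_0^*$ and $i_1^*$ both have target $N[G_\pi]$. Both $i_0^*\circ\pi_0^*$ and $i_1^*\circ\pi_1^*$ extend the finite iteration $\pi$, so they are equal by Lemma \ref{Lem:Lift}(2).
\end{proof}

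For completeness, we recall how Kaplan deduces the corollary.

\begin{proof}[Proof of Corollary \ref{Cor:HOD}]
Let $S$ be the set of inaccessible $\gamma<\kappa$ that are closed under $o$. If $o(\alpha)>0$, then $\alpha$ is measurable and, by nonoverlapping, closed under $o$; so $S$ is unbounded in $\alpha$. Let $I$ consist of the elements of $S$ that are not limit points of $S$. Then $\po=\prod_{\gamma\in I}\mathrm{Add}(\gamma,1)$ is suitably spaced, and Theorem \ref{Thm:Main} applies.

Any $X\in (V_\kappa)^{V[G]}$ is coded by a bounded subset of some $\gamma\in I$. By Easton's lemma, $X\in V[G\uhr\gamma]$, where $G\uhr\gamma$ is the induced generic for $\po_\gamma$. The rest of the product is weakly homogeneous, so $({\rm HOD}_X)^{V[G]}\subseteq V[G\uhr\gamma]$. The latter model does not contain the Cohen subset added to $\gamma$.
\end{proof}

\begin{remark}
Although we did not need it, Lemma \ref{Lem:Pullback} also shows, without supports, that $j_{0,\theta}[G]$ generates a generic filter for an iteration of any length (cf.\ \cite[Theorem 5.11]{Kaplan}). By induction on $\eta$, the preimage under $j_{0,\eta}$ of a dense open $D\subseteq j_{0,\eta}(\po)$ in $M_\eta$ is a dense open set in $V$. The lemma gives the successor step. At a limit, $D=j_{\xi,\eta}(D')$ for some $\xi<\eta$, and $j_{0,\eta}^{-1}[D]=j_{0,\xi}^{-1}[D']$.
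\end{remark}

\end{document}
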